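\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The Euler--Korteweg system with bounded vorticity]{Low regularity well-posedness of the Euler--Korteweg system: bounded vorticity in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
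The planar Euler--Korteweg system with a general capillarity coefficient is shown to be locally well-posed for large data whose vorticity is merely bounded and square integrable. This extends Yudovich's theorem, locally in time, to capillary fluids, and it covers vortex patches of arbitrary measurable shape. Existence is also obtained for unbounded vorticity in $L^2\cap L^4$. Since the velocity need not be Lipschitz, the proof relies on a modified energy and on Strichartz estimates on frequency dependent time intervals.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem for the Euler--Korteweg system
\begin{equation}\label{eq:EK}\tag{EK}
\left.\begin{aligned}
\partial_t\rho+\dv(\rho v)&=0,\\
\partial_t v+v\cdot\nabla v+\nabla g(\rho)&=\nabla\Big(K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\Big),\\
(\rho,v)(0)&=(\rho_0,v_0),
\end{aligned}\right\}
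\end{equation}
for a density $\rho:\R\times\R^2\to(0,\infty)$, which tends to a constant $\bar\rho>0$ at infinity, and a velocity $v:\R\times\R^2\to\R^2$. The functions $K$ and $g$ are smooth on $(0,\infty)$, and $K>0$. No sign condition is imposed on $g'$. We write $\theta=\dv v$ and $\omega=\curl v$. For regular solutions, the potential vorticity $q=\omega/\rho$ satisfies
\begin{equation}\label{eq:q}
\partial_tq+v\cdot\nabla q=0,
\end{equation}
so that $\|q\|_{L^\infty}$ and the integrals $\int\rho|q|^p\,dx$ are conserved.

The system describes inviscid fluids with capillarity, and the choice $K=c/\rho$ gives quantum hydrodynamics. Benzoni-Gavage--Danchin--Descombes \cite{BDD} proved local well-posedness on $\R^d$ for $(\rho-\bar\rho,v)\in H^{s+1}\times H^s$ with $s>\frac d2+1$. We refer to \cite{BMM} for irrotational flows on tori, and to \cite{AH,Au,KTY} for the long time behavior of regular solutions. In the quantum case, Antonelli--Marcati \cite{AM1,AM2} constructed global weak solutions which are irrotational away from vacuum. Weak solutions are not unique in general \cite{DFM}, and the weak-strong uniqueness theorems in \cite{DFM,GLT,BGL} require a reference solution with Lipschitz velocity.

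In the plane, the hypothesis of \cite{BDD} forces the vorticity to be H\"older continuous. For incompressible ideal fluids, on the other hand, Yudovich \cite{Y} showed that bounded vorticity suffices for existence and uniqueness. To our knowledge, it has remained open whether \eqref{eq:EK} has such a theory, even for vortex patches. We show that it does.

The data $U=(\rho,v)$ are taken from the spaces $X^p$, $4\le p\le\infty$, defined by
\begin{equation*}
\|U\|_{X^p}:=\|\rho-\bar\rho\|_{H^3}+\|v\|_{L^2}+\|\dv v\|_{H^1}+\|\curl v\|_{L^2\cap L^p}<\infty .
\end{equation*}
No derivative of the vorticity enters. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
For all $R_0,m_0>0$ there is $T>0$ such that the following holds for every $U_0\in X^\infty$ with
\begin{equation}\label{eq:data}
\|U_0\|_{X^4}\le R_0,\qquad \rho_0\ge m_0 .
\end{equation}
\begin{enumerate}
\item[(i)] The problem \eqref{eq:EK} has a solution $U\in C([-T,T];X^4)\cap L^\infty([-T,T];X^\infty)$. It is the only solution in $L^\infty([-T,T];X^4)$.
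\item[(ii)] The velocity is log-Lipschitz, and its flow $\Phi_t$ satisfies $q(t,\Phi_t(x))=q(0,x)$ for every $t$ and almost every $x$.
\item[(iii)] If data $U_0^n$ satisfy \eqref{eq:data}, are bounded in $X^\infty$, and converge to $U_0$ in $X^4$, then the corresponding solutions converge to $U$ in $C([-T,T];X^4)$.
\end{enumerate}
\end{theorem}

Solutions are understood in the sense of Definition \ref{def:sol}. As an example, one may take $\rho_0=\bar\rho$ and the divergence free field with vorticity $\mathbf 1_{\Omega_1}-\mathbf 1_{\Omega_2}$, where $\Omega_1,\Omega_2$ are bounded measurable sets of equal area. Equal areas are needed only to have $v_0\in L^2$. No smallness or non-trapping condition is required, and no regularity is lost along the evolution.

\medskip

Our second result gives existence for unbounded vorticity as well.

\begin{theorem}\label{thm:exist}
Let $4\le p\le\infty$, and let $U_0\in X^p$ satisfy \eqref{eq:data}. Then \eqref{eq:EK} has a solution $U\in L^\infty([-T,T];X^p)$, where $T>0$ depends only on $R_0$ and $m_0$. Moreover,
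\begin{equation}\label{eq:gain}
\partial_t\rho,\ \nabla^2\rho,\ \dv v\in L^4([-T,T];C^{1/10}(\R^2)).
\end{equation}
\end{theorem}

We do not claim uniqueness for $p<\infty$, nor that the exponent $4$ or the regularity of $\rho$ and $\dv v$ is optimal.

\medskip

There are two obstacles. The first is that the standard energy estimates involve $\|\nabla v\|_{L^\infty}$, which may be infinite. We differentiate the system once in time, and consider the linearized energy of $(\partial_t\rho,\partial_tv)$. The solenoidal part of $\partial_tv$ is controlled directly by the vorticity. The interaction of $\nabla v$ with two potential parts is removed by the correction
\[
\int\partial_t\rho\;v\cdot\QQ\partial_tv\,dx ,
\]
where $\QQ$ is the projection onto gradients. Higher order energies built from time derivatives were used for Schr\"odinger equations in \cite{PTV}, and for irrotational quantum fluids in \cite{AMZ,Zh}.

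The resulting energy $\E$ grows at a rate controlled by $\|\partial_t\rho\|_{L^\infty}$, whereas it only controls $\|\partial_t\rho\|_{H^1}$. This is the second obstacle, and it is overcome by dispersion. Capillary waves solve a Schr\"odinger equation with a Lipschitz coefficient, which can be frozen at frequency $N$ on the time scale
\[
T(N)=N^{-\frac32}.
\]
This gains one eighth of a derivative over the Sobolev embedding. Strichartz estimates on frequency dependent time intervals go back to Bahouri--Chemin \cite{BC} and Tataru \cite{Ta} for waves, and to \cite{ST,BGT} for Schr\"odinger equations; see also \cite{KT,IKT}. For the Euler equations without capillarity, dispersion of sound in the presence of more regular vorticity is exploited in \cite{DLMS,W}.

\medskip

In summary, regular solutions will be shown to satisfy
\begin{equation*}
\left.\begin{aligned}
\|U\|_{X^4}^2&\le C_0(\E(U)+C_0),\\
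\Big|\frac d{dt}\E(U)\Big|&\le C(1+\|\partial_t\rho\|_{L^\infty}),\\
\|\partial_t\rho\|_{L^4_TL^\infty_x}&\le C,
\end{aligned}\right\}
\end{equation*}
where $C$ depends on the norm in $X^4$, but $C_0$ depends only on a weaker norm. This yields a priori bounds for short times. Differences of solutions are estimated in $H^1\times L^2$, by combining the weighted symmetrization of \cite{BDD} with Yudovich's argument. Continuous dependence in $X^4$ then follows from an exact balance law for $\E$.

\subsection*{Outline}
Section \ref{sec:not} fixes notation and recalls the theory of regular solutions. Section \ref{sec:str} contains the short-time Strichartz estimates, and Section \ref{sec:energy} the energy estimates for solutions and their differences. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Notation and function spaces}\label{sec:not}

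\subsection{Basic notation}
Integrals without a domain are over $\R^2$. We put $v^\perp=(-v_2,v_1)$, so that $v\cdot\nabla v=\frac12\nabla|v|^2+\omega v^\perp$. Let $\PP$ be the Leray projection and $\QQ=\mathrm{Id}-\PP$. Both are bounded on $H^s$ and on $L^p$, $1<p<\infty$. The inhomogeneous Littlewood--Paley projections are denoted by $P_N$, $N\in2^{\N_0}$. H\"older norms include the supremum norm. Recall that
\begin{equation}\label{eq:Lp}
\|f\|_{L^p}\lesssim\sqrt p\,\|f\|_{H^1},\qquad \|\nabla\PP v\|_{L^p}\lesssim p\,\|\curl v\|_{L^p}\qquad(2\le p<\infty),
\end{equation}
with constants independent of $p$. In particular,
\begin{equation}\label{eq:yud}
\|\nabla v\|_{L^p}\lesssim p\,\|U\|_{X^\infty}\qquad(2\le p<\infty).
\end{equation}

The functions $K$, $g$, and
\[
\kappa=\sqrt{K},\qquad a=\sqrt{\rho K},
\]
as well as their derivatives, are always evaluated at $\rho$. All constants may depend on $K$, $g$ and $\bar\rho$. Let $\phi=\int_{\bar\rho}^\rho\kappa(s)\,ds$. Then $\kappa\Delta\phi=K\Delta\rho+\frac12K'|\nabla\rho|^2$, and the second equation of \eqref{eq:EK} becomes
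\begin{equation}\label{eq:h}
\partial_tv+v\cdot\nabla v+\nabla h=0,\qquad h=g-\kappa\Delta\phi .
\end{equation}

\subsection{A weaker norm}
We set
\[
\|U\|_*:=\|\rho-\bar\rho\|_{H^{5/2}}+\|v\|_{H^1}+\|\nabla v\|_{L^4}\lesssim\|U\|_{X^4}.
\]
For the difference of two states, $\bar\rho$ is omitted from all norms. By Sobolev embedding, $\|U\|_*$ controls
\begin{equation}\label{eq:emb}
v\in C^{1/2},\qquad \rho-\bar\rho\in C^{3/2},\qquad \nabla v,\ \nabla\rho,\ \nabla^2\rho\in L^2\cap L^4 .
\end{equation}
To each $U\in X^4$ with $\inf\rho>0$ we associate
\begin{equation*}
\sigma=-\dv(\rho v),\qquad u=-v\cdot\nabla v-\nabla h,\qquad Z=(u,\nabla\sigma).
\end{equation*}
Along a solution, $\sigma=\partial_t\rho$ and $u=\partial_tv$. Note that
\begin{equation}\label{eq:B}
\PP u=-\PP(\omega v^\perp).
\end{equation}

\begin{lemma}\label{lem:ell}
Let $U\in X^4$ with $\rho\ge m>0$ and $\|U\|_*\le A$. The functions
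\[
\sigma\in L^2\cap L^4,\qquad \PP u\in L^4,\qquad u-K\nabla\Delta\rho\in L^2,\qquad \nabla\sigma+\rho\nabla\theta\in L^2
\]
are bounded in these spaces by $C=C(A,m)$, and depend continuously on $U$ with respect to $\|\cdot\|_*$. Consequently,
\begin{equation}\label{eq:equiv}
C^{-1}(1+\|Z\|_{L^2})\le1+\|U\|_{X^4}\le C(1+\|Z\|_{L^2}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sigma=-\rho\theta-v\cdot\nabla\rho$ and
\begin{align*}
u-K\nabla\Delta\rho&=-v\cdot\nabla v-g'\nabla\rho+K'\Delta\rho\,\nabla\rho+\tfrac12\nabla(K'|\nabla\rho|^2),\\
\nabla\sigma+\rho\nabla\theta&=-\theta\nabla\rho-\nabla(v\cdot\nabla\rho).
\end{align*}
The first claim follows from these identities, \eqref{eq:emb}, \eqref{eq:B} and H\"older's inequality. For \eqref{eq:equiv}, observe that $\|U\|_{X^4}\sim\|U\|_*+\|\nabla\Delta\rho\|_{L^2}+\|\nabla\theta\|_{L^2}$.
\end{proof}

\subsection{Solutions}

\begin{definition}\label{def:sol}
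A \emph{solution} on a compact interval $I$ is a pair $U\in L^\infty(I;X^4)$ with $\inf\rho>0$ which satisfies the equations in \eqref{eq:EK} in the sense of distributions. It is \emph{regular} if $(\rho-\bar\rho,v)\in C(I;H^7\times H^6)$.
\end{definition}

By Lemma \ref{lem:ell}, a solution with $\|U\|_{L^\infty X^4}\le R$ and $\rho\ge m$ satisfies
\begin{equation}\label{eq:lip}
\|U(t)-U(s)\|_{H^1\times L^2}\le C(R,m)|t-s| .
\end{equation}
Thus the initial condition is meaningful, and the bound in $X^p$ holds at every time if it holds at almost every time. The system is invariant under $(\rho,v)(t)\mapsto(\rho,-v)(-t)$, so estimates forward in time also hold backward.

We use the following consequence of the existence theorem and the continuation criterion of \cite{BDD}.

\begin{proposition}[\cite{BDD}]\label{prop:BDD}
Let $(\rho_0-\bar\rho,v_0)\in H^7\times H^6$ with $\inf\rho_0>0$. Then \eqref{eq:EK} has a unique regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then at least one of the following conditions fails:
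\[
\inf_{[0,T^*)\times\R^2}\rho>0,\qquad \sup_{t<T^*}\|\rho(t)\|_{W^{1,\infty}}<\infty,\qquad \int_0^{T^*}\big(\|\nabla^2\rho\|_{L^\infty}+\|\nabla v\|_{L^\infty}\big)dt<\infty .
\]
\end{proposition}

\section{Short-time Strichartz estimates}\label{sec:str}

We begin with a linear estimate. It is proved by freezing the coefficient, as in \cite{BC,Ta}.

\begin{lemma}\label{lem:str}
Let $T\le1\le\Lambda$, and let $b:[0,T]\times\R^2\to[\Lambda^{-1},\Lambda]$ satisfy
\[
|b(t,x)-b(s,y)|\le\Lambda\big(|x-y|+|t-s|^{\frac12}\big).
\]
If $\zeta\in C([0,T];H^2)\cap C^1([0,T];L^2)$ solves $\partial_t\zeta-ib\Delta\zeta=F$, then
\begin{equation*}
\|\zeta\|_{L^4_TC^{1/10}}\lesssim_\Lambda M:=\|\zeta\|_{L^\infty_TH^1}+\|F\|_{L^\infty_TL^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta_N=P_N\zeta$. Writing $b\Delta\zeta=\dv(b\nabla\zeta)-\nabla b\cdot\nabla\zeta$, we obtain
\[
\partial_t\zeta_N-ib\Delta\zeta_N=F_N:=P_NF-iP_N(\nabla b\cdot\nabla\zeta)+i[P_N\dv,b]\nabla\zeta .
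\]
The kernel $k_N$ of $P_N$ satisfies $\||x|\nabla k_N\|_{L^1}\lesssim1$. Hence the commutator is bounded on $L^2$ uniformly in $N$, and $\|F_N\|_{L^\infty_TL^2}\lesssim M$.

Let $I=[t_I,t_I']\subseteq[0,T]$ have length at most $N^{-3/2}$. Choose $\chi\in C_c^\infty(\R^2)$ with $\sum_{j\in\Z^2}\chi(\cdot-j)=1$, and set
\[
\chi_j(x)=\chi(N^{\frac12}x-j),\qquad b_j=b(t_I,N^{-\frac12}j).
\]
On $I\times\operatorname{supp}\chi_j$ we have $|b-b_j|\lesssim N^{-1/2}$. Moreover,
\[
(\partial_t-ib_j\Delta)(\chi_j\zeta_N)=G_j:=\chi_jF_N+i(b-b_j)\chi_j\Delta\zeta_N-ib_j\big(2\nabla\chi_j\cdot\nabla\zeta_N+\zeta_N\Delta\chi_j\big).
\]
Since $\|\nabla^k\zeta_N\|_{L^2}\lesssim N^{k-1}M$ and the supports of the $\chi_j$ have bounded overlap,
\[
\Big(\sum_j\|G_j(t)\|_{L^2}^2\Big)^{\frac12}\lesssim N^{\frac12}M\qquad(t\in I).
\]
We apply the $L^4(\R\times\R^2)$ Strichartz estimate for $e^{itb_j\Delta}$ to each piece. By $\ell^2\subseteq\ell^4$ and Minkowski's inequality,
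\begin{align*}
\|\zeta_N\|_{L^4(I\times\R^2)}&\lesssim\Big(\sum_j\|\chi_j\zeta_N\|^2_{L^4(I\times\R^2)}\Big)^{\frac12}\\
&\lesssim\|\zeta_N(t_I)\|_{L^2}+\int_I\Big(\sum_j\|G_j(t)\|_{L^2}^2\Big)^{\frac12}dt\lesssim N^{-1}M .
\end{align*}
The interval $[0,T]$ is covered by $O(N^{3/2})$ such intervals. Summing fourth powers and using Bernstein's inequality gives
\[
\|\zeta_N\|_{L^4_TL^\infty}\lesssim N^{\frac12}N^{\frac38}N^{-1}M=N^{-\frac18}M .
\]
Since $\frac1{10}<\frac18$, the claim follows by summation over $N$.
\end{proof}

We apply this to a variable built from $\partial_t\rho$ rather than $\dv v$. The equation for $\Delta\partial_t\rho$ in terms of $\dv v$ would contain $\Delta v\cdot\nabla\rho$, and thus a derivative of the vorticity.

\begin{proposition}\label{prop:str}
Let $U$ be a regular solution on $[0,T]$, $T\le1$, with $\|U\|_{L^\infty_TX^4}\le R$ and $\rho\ge m$. Then
\begin{equation}\label{eq:str}
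\|\sigma\|_{L^4_TC^{1/10}}+\|\nabla^2\rho\|_{L^4_TC^{1/10}}+\|\theta\|_{L^4_TC^{1/10}}\le C(R,m).
\end{equation}
\end{proposition}

\begin{proof}
Write $f\equiv f'$ if $\|f-f'\|_{L^\infty_TL^2}\le C(R,m)$. Besides \eqref{eq:emb}, we have bounds for $\nabla^3\rho$, $\nabla\theta$, $\nabla\sigma$, $u$ in $L^2$ and for $\sigma$ in $L^2\cap L^4$. Therefore
\[
\dv u=-\sum_{i,j}\partial_iv_j\,\partial_jv_i-v\cdot\nabla\theta-\Delta (g(\rho))+\Delta(K\Delta\rho)+\tfrac12\Delta(K'|\nabla\rho|^2)\equiv K\Delta^2\rho ,
\]
and
\[
\partial_t\sigma=-\dv(\sigma v)-\nabla\rho\cdot u-\rho\dv u\equiv-a^2\Delta^2\rho\equiv-a\Delta(a\Delta\rho).
\]
Also $\partial_t(a\Delta\rho)=a\Delta\sigma+a'\sigma\Delta\rho\equiv a\Delta\sigma$. Thus $\zeta=\sigma+ia\Delta\rho$ is bounded in $L^\infty_TH^1$ and satisfies
\[
\partial_t\zeta\equiv ia\Delta\zeta .
\]
The coefficient $a$ is Lipschitz in $x$. Interpolating \eqref{eq:lip} with the bound in $H^3$ gives
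\[
\|\rho(t)-\rho(s)\|_{L^\infty}\lesssim\|\rho(t)-\rho(s)\|_{H^2}\le C|t-s|^{\frac12}.
\]
So Lemma \ref{lem:str} applies, and bounds $\sigma$ and $\Delta\rho$ in $L^4_TC^{1/10}$. The Schauder estimate gives the bound for $\nabla^2\rho$. Finally, $\theta=-(\sigma+v\cdot\nabla\rho)/\rho$, and $v$, $\nabla\rho$ are bounded in $C^{1/2}$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{Energy estimate for the solution}
For $U\in X^4$ with $\inf\rho>0$, let
\[
\tau=\kappa\sigma,\qquad \beta=g'-\kappa'\Delta\phi,\qquad Y=\QQ u,\qquad B=\PP u,\qquad W=\QQ(\sigma v).
\]
The modified energy is
\begin{equation*}
\E(U)=\frac12\int\big(\rho|u|^2+|\nabla\tau|^2+\beta\sigma^2\big)+\int\sigma\,v\cdot Y .
\end{equation*}
If in addition $\sigma\in L^\infty$, we define
\begin{equation}\label{eq:F}
\begin{split}
\F(U)={}&-\int\rho B\cdot(u\cdot\nabla v)-\int Y\cdot\big(B\cdot\nabla(\rho v)\big)+\int\sigma\Big(\frac12|Y|^2+u\cdot Y\Big)\\
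&-\int\dv(\sigma v)\,v\cdot Y+\int u\cdot(v\cdot\nabla W+\theta W)-\int W\cdot(u\cdot\nabla v)\\
&+\frac32\int\nabla(\kappa'\sigma^2)\cdot\nabla\tau+\frac12\int(g''-\kappa''\Delta\phi)\sigma^3 .
\end{split}
\end{equation}

\begin{proposition}\label{prop:energy}
Regular solutions satisfy $\frac d{dt}\E(U)=\F(U)$.
\end{proposition}

\begin{proof}
Differentiating the continuity equation and \eqref{eq:h} in time, and using $\partial_t\phi=\tau$, we find
\begin{equation}\label{eq:lin}
\partial_t\sigma+\dv(\sigma v+\rho u)=0,\qquad \partial_tu+v\cdot\nabla u+u\cdot\nabla v+\nabla\mu=0,
\end{equation}
where $\mu=\partial_th=\beta\sigma-\kappa\Delta\tau$. Together with the continuity equation, this gives
\begin{equation}\label{eq:e1}
\begin{split}
\frac d{dt}\frac12\int\rho|u|^2&=-\int\rho u\cdot(u\cdot\nabla v)+\int\mu\dv(\rho u)\\
&=-\int\rho u\cdot(u\cdot\nabla v)-\int\mu\,\partial_t\sigma-\int\mu\dv(\sigma v).
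\end{split}
\end{equation}
Since $\kappa\partial_t\sigma=\partial_t\tau-\kappa'\sigma^2$ and $\partial_t\beta=(g''-\kappa''\Delta\phi)\sigma-\kappa'\Delta\tau$, we have
\begin{equation}\label{eq:e2}
\int\mu\,\partial_t\sigma=\frac d{dt}\frac12\int\big(|\nabla\tau|^2+\beta\sigma^2\big)-\frac32\int\nabla(\kappa'\sigma^2)\cdot\nabla\tau-\frac12\int(g''-\kappa''\Delta\phi)\sigma^3 .
\end{equation}

We turn to the correction. As $\QQ$ is self-adjoint,
\[
\frac d{dt}\int\sigma\,v\cdot Y=\int\partial_t\sigma\;v\cdot Y+\int\sigma\,u\cdot Y+\int W\cdot\partial_tu .
\]
By \eqref{eq:lin} and $\dv W=\dv(\sigma v)$,
\begin{equation}\label{eq:e3}
\int W\cdot\partial_tu=\int\mu\dv(\sigma v)+\int u\cdot(v\cdot\nabla W+\theta W)-\int W\cdot(u\cdot\nabla v),
\end{equation}
and
\begin{equation}\label{eq:e4}
\int\partial_t\sigma\;v\cdot Y=-\int\dv(\sigma v)\,v\cdot Y+\int\rho Y\cdot(u\cdot\nabla v)+\sum_{i,j}\int\rho\,u_jv_i\,\partial_jY_i .
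\end{equation}
In the last term we insert $u=Y+B$. Using $\partial_jY_i=\partial_iY_j$ for the first part and $\dv B=0$ for the second, we obtain
\begin{equation}\label{eq:e5}
\sum_{i,j}\int\rho\,u_jv_i\,\partial_jY_i=\frac12\int\sigma|Y|^2-\int Y\cdot\big(B\cdot\nabla(\rho v)\big).
\end{equation}
Now we add up. The terms $\int\mu\dv(\sigma v)$ in \eqref{eq:e1} and \eqref{eq:e3} cancel. The terms containing $\rho\,u\cdot\nabla v$ in \eqref{eq:e1} and \eqref{eq:e4} combine to $-\int\rho B\cdot(u\cdot\nabla v)$. Together with \eqref{eq:e2} and \eqref{eq:e5}, this yields \eqref{eq:F}.
\end{proof}

Next, we isolate the leading parts of $\E$ and $\F$. An expression is said to be \emph{of lower order} if it has the form
\[
\int f_U\cdot Z+c_U,
\]
where $f_U\in L^2$ and $c_U\in\R$ are bounded in terms of $\|U\|_*$ and $\inf\rho$, and depend continuously on $U$ with respect to $\|\cdot\|_*$.

\begin{lemma}\label{lem:structure}
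Up to terms of lower order, $\E(U)$ equals $\frac12\int(\rho|u|^2+K|\nabla\sigma|^2)$, and $\F(U)$ equals the following quadratic form in $Z=(u,\nabla\sigma)$:
\begin{equation*}
\mathfrak b_U(Z)=\int\sigma\Big(\frac12|\QQ u|^2+u\cdot\QQ u+3\kappa\kappa'|\nabla\sigma|^2\Big)-\int(v\cdot\nabla\sigma)(v\cdot\QQ u)+\sum_k\int v_k\,u\cdot\QQ(v\,\partial_k\sigma).
\end{equation*}
In particular, if $\rho\ge m$ and $\|U\|_*\le A$, then with $C=C(A,m)$,
\begin{gather}
C^{-1}\|U\|_{X^4}^2-C\le\E(U)\le C\|U\|_{X^4}^2+C,\label{eq:coer}\\
|\F(U)|\le C(1+\|\sigma\|_{L^\infty})(1+\|U\|_{X^4}^2).\label{eq:Fbound}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ell} and \eqref{eq:emb}, the functions $B$, $\nabla v$, $\nabla(\rho v)$, $\sigma$, $W$ and $\Delta\phi$ are bounded in $L^4$, and depend continuously on $U$ with respect to $\|\cdot\|_*$. We expand
\[
\nabla\tau=\kappa\nabla\sigma+\kappa'\sigma\nabla\rho,\qquad \dv(\sigma v)=v\cdot\nabla\sigma+\sigma\theta,\qquad \partial_kW=\QQ(v\,\partial_k\sigma)+\QQ(\sigma\,\partial_kv),
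\]
and $\nabla(\kappa'\sigma^2)=2\kappa'\sigma\nabla\sigma+\kappa''\sigma^2\nabla\rho$. The terms with two factors from $u$, $\QQ u$, $\nabla\sigma$ are exactly those displayed in the statement.

Consider a term with one such factor. In $\E$ it is paired with $\sigma\in L^2$ times a bounded function. In $\F$ it is paired with a bounded function times either a product of two of the above $L^4$ functions, or $\QQ(\sigma\partial_kv)\in L^2$.

The remaining terms are integrals of bounded functions times $\sigma^2$, $\sigma^3$, $\sigma^2\Delta\phi$ or $\sigma^3\Delta\phi$. They are controlled by $\sigma,\Delta\phi\in L^2\cap L^4$. This proves the first assertion. The two estimates follow from it and \eqref{eq:equiv}.
\end{proof}

\subsection{Energy estimate for the difference of solutions}
The following estimate does not use dispersion. Only one of the two solutions needs to have bounded vorticity.

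\begin{proposition}\label{prop:diff}
Let $U_1,U_2$ be solutions on an interval $I\ni0$ of length at most $2$. Suppose that $\rho_1,\rho_2\ge m$ and $\|U_1\|_{L^\infty X^\infty}+\|U_2\|_{L^\infty X^4}\le R$. Then, with $C=C(R,m)$,
\begin{equation*}
\|U_1(t)-U_2(t)\|_{H^1\times L^2}\le C\,\|U_1(0)-U_2(0)\|_{H^1\times L^2}^{\exp(-C|t|)}\qquad(t\in I).
\end{equation*}
\end{proposition}

\begin{proof}
As in \cite{BDD}, we use the variables $\ell=\int_{\bar\rho}^\rho\sqrt{K(s)/s}\,ds$ and $w=\nabla\ell=(a/\rho)\nabla\rho$. The system becomes
\[
\partial_t\ell+v\cdot w+a\theta=0,\qquad \partial_tv+v\cdot\nabla v+\nabla g=\nabla\Big(a\dv w+\frac12|w|^2\Big).
\]
Here the index $j\in\{1,2\}$ refers to the solution $U_j$, and $\tilde f=f_1-f_2$. Put
\[
Lf=a_2\dv f+w_2\cdot f=\frac{a_2}{\rho_2}\dv(\rho_2f).
\]
Subtracting the equations and using $\curl\tilde w=0$, we find
\begin{align*}
\partial_t\tilde v+v_2\cdot\nabla\tilde v-\nabla L\tilde w&=-\tilde v\cdot\nabla v_1-\nabla\tilde g+\nabla(\tilde a\,\Delta\ell_1)+\tilde w\cdot\nabla\tilde w,\\
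\partial_t\tilde w+v_1\cdot\nabla\tilde w+\nabla L\tilde v&=-(\nabla v_1)^{\mathsf T}\tilde w-\nabla(\tilde a\,\theta_1),\\
\partial_t\tilde\ell+L\tilde v&=-v_1\cdot\tilde w-\tilde a\,\theta_1 .
\end{align*}
All terms belong to $L^\infty_tL^2_x$, because $\dv\tilde v$ and $\dv\tilde w$ belong to $L^\infty_tH^1_x$. Hence
\[
\D=\frac12\int\rho_2\big(|\tilde v|^2+|\tilde w|^2+\tilde\ell^{\,2}\big)\sim\|U_1-U_2\|^2_{H^1\times L^2}
\]
is Lipschitz in time, and its derivative can be computed from the equations. The second order terms cancel, since
\[
\int\rho_2\,\tilde v\cdot\nabla L\tilde w=-\int\frac{a_2}{\rho_2}\dv(\rho_2\tilde v)\dv(\rho_2\tilde w)=\int\rho_2\,\tilde w\cdot\nabla L\tilde v .
\]
Moreover, $\int\rho_2\tilde\ell\,L\tilde v=-\int\rho_2\tilde v\cdot\nabla(a_2\tilde\ell)=O(\D)$.

Let $e=|\tilde v|+|\tilde w|+|\tilde\ell|$, which is bounded in $L^\infty$. As $a$ and $g$ are smooth functions of $\ell$, we have $|\tilde a|\le C|\tilde\ell|$ and $|\nabla\tilde a|+|\nabla\tilde g|\le Ce$. After integrating the transport terms by parts, we arrive at
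\begin{equation}\label{eq:D}
|\D'|\le C\int(1+H)e^2+C\|\tilde\ell\|_{L^\infty}\big(\|\nabla\theta_1\|_{L^2}+\|\nabla\Delta\ell_1\|_{L^2}\big)\|e\|_{L^2},
\end{equation}
where $H=|\nabla v_1|+|\theta_2|+|\nabla w_1|+|\nabla w_2|$.

Choose $C_1=C_1(R,m)$ so large that $d:=\D/C_1\le\exp(-4)$ on $I$, and let $4\le p<\infty$. By \eqref{eq:Lp} and \eqref{eq:yud} we have $\|H\|_{L^p}\le Cp$. Thus
\[
\int He^2\le\|H\|_{L^p}\|e\|_{L^\infty}^{\frac2p}\|e\|_{L^2}^{2-\frac2p}\le Cp\,d^{1-\frac1p}.
\]
A Lipschitz function $f$ is at least $\frac12\|f\|_{L^\infty}$ in modulus on a disc of radius $\|f\|_{L^\infty}/(2\|\nabla f\|_{L^\infty})$ around a maximum point of $|f|$. Therefore, by \eqref{eq:Lp},
\[
\|\tilde\ell\|_{L^\infty}\le2\|\tilde w\|_{L^\infty}^{\frac2{p+2}}\|\tilde\ell\|_{L^p}^{\frac p{p+2}}\le C\sqrt p\;d^{\frac12-\frac1{p+2}} .
\]
Inserting both bounds into \eqref{eq:D} gives $|d'|\le Cp\,d^{1-1/p}$ for almost every $t$ and all $p\ge4$. The choice $p=\log(1/d)$ yields $|d'|\le Cd\log(1/d)$. By Osgood's lemma, $d(t)\le d(0)^{\exp(-C|t|)}$.
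\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We first show that the lifespan of regular solutions depends only on the quantities in \eqref{eq:data}.

\begin{proposition}\label{prop:apriori}
For all $R_0,m_0>0$ there are $T\in(0,1]$ and $R>0$ with the following property. If $(\rho_0-\bar\rho,v_0)\in H^7\times H^6$ satisfies \eqref{eq:data}, then the regular solution exists on $[-T,T]$. On this interval it satisfies $\|U\|_{X^4}\le R$ and $\rho\ge m_0/2$, the bound \eqref{eq:str}, and
\begin{equation}\label{eq:vort}
\|\omega(t)\|_{L^p}\le C(R_0,m_0)\|\omega(0)\|_{L^p}\qquad(2\le p\le\infty).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider positive times.

\medskip

\emph{A priori estimates:} Let $R\ge R_0$ and $T\le1$ be chosen later. Suppose that
\begin{equation}\label{eq:boot}
\|U\|_{X^4}\le2R,\qquad\rho\ge m_0/4
\end{equation}
on an interval $[0,T']$ with $T'\le T$ and $T'<T^*$. We write $C_0$ for constants depending only on $R_0,m_0$, and $C_R$ for constants which may also depend on $R$.

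By \eqref{eq:boot}, $\rho-\bar\rho$ is bounded in $H^3$ and $\QQ v$ is bounded in $H^2$. Interpolation with \eqref{eq:lip} gives
\[
\|\rho(t)-\rho_0\|_{H^{5/2}}+\|\QQ(v(t)-v_0)\|_{H^{3/2}}+\|v(t)-v_0\|_{L^2}\le C_RT^{\frac14}.
\]
If $T$ is small in terms of $R$ and $m_0$, it follows that $m_0/2\le\rho\le C_0$. Then \eqref{eq:q} and the continuity equation imply \eqref{eq:vort}. Using \eqref{eq:Lp} for $\PP v$ and $H^{3/2}\subseteq W^{1,4}$ for $\QQ v$, we conclude that
\[
\|U(t)\|_*\le C_0\qquad(0\le t\le T').
\]
In particular, \eqref{eq:coer} holds with the constant $C_0$. By Proposition \ref{prop:energy}, \eqref{eq:Fbound} and Proposition \ref{prop:str},
\[
\E(U(t))\le\E(U_0)+C_R\int_0^t(1+\|\sigma\|_{L^\infty})\,ds\le C_0+C_RT^{\frac34}.
\]
If also $C_RT^{3/4}\le1$, then \eqref{eq:coer} gives $\|U(t)\|_{X^4}\le C_0$, with a constant independent of $R$. We take $R$ to be the maximum of this constant and $R_0$, and then fix $T$. This strictly improves \eqref{eq:boot}. By continuity, the asserted bounds hold on $[0,T]\cap[0,T^*)$.

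\medskip

\emph{Continuation:} Suppose that $T^*\le T$. Then $\rho$ is bounded below and bounded in $W^{1,\infty}$ on $[0,T^*)$, and $\nabla^2\rho\in L^1([0,T^*);L^\infty)$ by \eqref{eq:str}. The standard logarithmic inequality (cf. \cite{BCD}) gives
\[
\|\nabla v\|_{L^\infty}\lesssim\|v\|_{L^2}+\|\theta\|_{C^{1/10}}+(1+\|\omega\|_{L^\infty})\log\big(3+\|\omega\|_{C^{1/10}}\big).
\]
Let $y(t)=\int_0^t\|\nabla v\|_{L^\infty}ds$. By \eqref{eq:q},
\[
\|\omega(t)\|_{C^{1/10}}\lesssim\|q(t)\|_{W^{1,\infty}}\le\|q(0)\|_{W^{1,\infty}}\exp y(t).
\]
Together with \eqref{eq:vort}, this yields $y'\le C(1+\|\theta\|_{C^{1/10}}+y)$, where $C$ depends on the regular datum. By \eqref{eq:str} and Gronwall's lemma, $y$ is bounded on $[0,T^*)$. This contradicts Proposition \ref{prop:BDD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $U_0^n$ be obtained by convolving $U_0$ with a nonnegative approximate identity. These data belong to $(\bar\rho,0)+H^7\times H^6$, satisfy \eqref{eq:data}, are bounded in $X^p$, and converge to $U_0$ in $X^4$. Let $U^n$ be the regular solutions on $[-T,T]$ from Proposition \ref{prop:apriori}. They are bounded in $L^\infty X^p$, and uniformly Lipschitz with values in $H^1\times L^2$.

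By the theorems of Rellich and Arzel\`a--Ascoli, there is a subsequence along which $\rho^n\to\rho$ in $C([-T,T];H^2_{\rm loc})$ and $v^n\to v$ locally uniformly. Also $\nabla v^n$ converges weakly in $L^2$. This suffices to pass to the limit in every term of \eqref{eq:EK}. By lower semicontinuity of the norms and Fatou's lemma, the limit inherits the bound in $X^p$, the lower bound for $\rho$, and \eqref{eq:str}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $U_0\in X^\infty$, and let $U$ be the solution from Theorem \ref{thm:exist}. By Proposition \ref{prop:diff}, it is unique in $L^\infty([-T,T];X^4)$. It remains to prove (ii), continuity in time, and (iii).

\subsection{Transport of the potential vorticity}
Let $U^n$ be the approximations used above. By \eqref{eq:yud} and Morrey's inequality, $v^n$ and $v$ are uniformly bounded and log-Lipschitz. By Osgood's theorem, $v$ generates a unique flow of homeomorphisms $\Phi_t$. Since $v^n\to v$ locally uniformly, the flows $\Phi^n_t$ converge locally uniformly to $\Phi_t$. For $\varphi\in C_c(\R^2)$, we can therefore pass to the limit in
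\[
\int\rho^n(t)\varphi=\int\rho_0^n\,\varphi\circ\Phi^n_t,\qquad\int\omega^n(t)\varphi=\int\omega^n(0)\,\varphi\circ\Phi^n_t .
\]
Hence $\Phi_t$ pushes $\rho_0\,dx$ forward to $\rho(t)\,dx$, and $\omega(0)\,dx$ forward to $\omega(t)\,dx$. This proves (ii). In particular,
\begin{equation}\label{eq:cas}
\int\rho^{1-p}|\omega|^p\,dx\quad\text{is independent of }t\qquad(2\le p<\infty).
\end{equation}

\subsection{Sequences of solutions}
The next lemma shows that $\E$ detects the failure of strong convergence.

\begin{lemma}\label{lem:defect}
Let $U^n$ and $U$ be states which are bounded in $X^4$ and have densities bounded below. Suppose that $\|U^n-U\|_*\to0$, and set $\delta=\limsup_n\|Z^n-Z\|_{L^2}^2$.
\begin{enumerate}
\item[(a)] If $\delta=0$, then $U^n\to U$ in $X^4$.
\item[(b)] $\liminf_n\E(U^n)\ge\E(U)$, and $\limsup_n\E(U^n)-\E(U)\sim\delta$.
\item[(c)] If $\sigma^n,\sigma\in L^\infty$, then
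\[
\limsup_n\big(|\F(U^n)-\F(U)|-C\|\sigma^n-\sigma\|_{L^\infty}\big)\le C(1+\|\sigma\|_{L^\infty})\,\delta .
\]
\end{enumerate}
The constants depend only on the assumed bounds.
\end{lemma}

\begin{proof}
Lemma \ref{lem:ell} gives (a). It also shows that $Z^n\rightharpoonup Z$ in $L^2$, since $\nabla\Delta\rho^n$ and $\nabla\theta^n$ converge weakly. Hence all terms of lower order converge. By Lemma \ref{lem:structure},
\[
\E(U^n)-\E(U)=\frac12\int\big(\rho|u^n-u|^2+K(\rho)|\nabla\sigma^n-\nabla\sigma|^2\big)+o(1),
\]
which is (b).

For (c), regard $\mathfrak b_U$ as a quadratic form on $L^2$ with coefficients determined by $\sigma,\rho,v$. Its norm is at most $C(1+\|\sigma\|_{L^\infty})$, and the norm of $\mathfrak b_{U^n}-\mathfrak b_U$ is at most $C\|\sigma^n-\sigma\|_{L^\infty}+o(1)$. By weak convergence, $\mathfrak b_U(Z^n)-\mathfrak b_U(Z)=\mathfrak b_U(Z^n-Z)+o(1)$. This proves (c).
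\end{proof}

Let $I\subseteq[-T,T]$ be a compact interval and $t_0\in I$. We call a sequence of solutions $U^n$ on $I$ \emph{admissible} if $U^n(t_0)\to U(t_0)$ in $X^4$, and if the following hold uniformly in $n$: a bound in $L^\infty X^\infty$, a positive lower bound for the density, \eqref{eq:str}, and \eqref{eq:cas}. We claim that every admissible sequence satisfies
\begin{equation}\label{eq:low}
\|U^n(t_n)-U(t)\|_*\to0\qquad\text{whenever }t_n\to t\text{ in }I .
\end{equation}

Indeed, Proposition \ref{prop:diff} and \eqref{eq:lip} give convergence in $H^1\times L^2$. By interpolation, the densities converge in $H^{5/2}$ and the potential parts of the velocities converge in $H^{3/2}$. For $p\in\{2,4\}$, the functions $(\rho^n)^{1/p-1}\omega^n$ at time $t_n$ converge weakly in $L^p$, and their norms converge to the norm of the limit by \eqref{eq:cas}. By uniform convexity they converge strongly. Thus $\omega^n(t_n)\to\omega(t)$ in $L^2\cap L^4$, and \eqref{eq:low} follows from \eqref{eq:Lp}.

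In particular, $\sigma^n(t)\to\sigma(t)$ in $L^2$ for every $t$, boundedly. By \eqref{eq:str} and the inequality $\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{1/11}\|f\|_{C^{1/10}}^{10/11}$, we obtain $\sigma^n\to\sigma$ in $L^1(I;L^\infty)$. Set
\[
\delta(t)=\limsup_n\|Z^n(t)-Z(t)\|_{L^2}^2 .
\]
We apply Lemma \ref{lem:defect}(c) and Fatou's lemma for upper limits, with the integrable majorant $C(1+\|\sigma\|_{L^\infty})$ supplied by \eqref{eq:Fbound}. For every interval $J\subseteq I$, this gives
\begin{equation}\label{eq:flux}
\limsup_n\int_J|\F(U^n)-\F(U)|\,dt\le C\int_J(1+\|\sigma\|_{L^\infty})\,\delta\,dt .
\end{equation}

\subsection{The balance law}

\begin{proposition}\label{prop:balance}
For all $t_0,t\in[-T,T]$,
\begin{equation}\label{eq:bal}
\E(U(t))-\E(U(t_0))=\int_{t_0}^t\F(U(s))\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $U^n$ be the regular solutions whose data at time $t_0$ are mollifications of $U(t_0)$. By Proposition \ref{prop:apriori}, they form an admissible sequence on $\{t\in[-T,T]:|t-t_0|\le T_1\}$, where $T_1>0$ and all bounds are independent of $t_0$. We have $\E(U^n(t_0))\to\E(U(t_0))$. By Proposition \ref{prop:energy}, \eqref{eq:Fbound} and \eqref{eq:str},
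\[
|\E(U^n(t))-\E(U^n(t_0))|\le C|t-t_0|^{\frac34}.
\]
Lemma \ref{lem:defect}(b) yields $\E(U(t))\le\E(U(t_0))+C|t-t_0|^{3/4}$. As the roles of $t$ and $t_0$ can be exchanged,
\[
|\E(U(t))-\E(U(t_0))|\le C|t-t_0|^{\frac34}.
\]
The last two displays and Lemma \ref{lem:defect}(b) show that $\delta(t)\le C|t-t_0|^{3/4}$. We now pass to the limit in the balance law for $U^n$. By Lemma \ref{lem:defect}(b), \eqref{eq:flux} and \eqref{eq:str},
\[
\E(U(t))-\E(U(t_0))-\int_{t_0}^t\F(U)\,ds\le C|t-t_0|^{\frac32}.
\]
Exchanging $t$ and $t_0$ once more, we obtain the same bound for the absolute value of the left-hand side, whenever $|t-t_0|\le T_1$. Since $\frac32>1$, summation over a partition whose mesh tends to zero proves \eqref{eq:bal}.
\end{proof}

\subsection{Continuity}
Let $U_0^n$ be as in (iii). The corresponding solutions $U^n$ form an admissible sequence on $[-T,T]$ with $t_0=0$. Each of them satisfies \eqref{eq:bal}, and $\E(U_0^n)\to\E(U_0)$. By Lemma \ref{lem:defect}(b) and \eqref{eq:flux},
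\[
\delta(t)\le C\Big|\int_0^t(1+\|\sigma\|_{L^\infty})\,\delta\,ds\Big| .
\]
Gronwall's lemma gives $\delta\equiv0$. Hence $\E(U^n(t))\to\E(U(t))$ for every $t$.

By \eqref{eq:bal}, \eqref{eq:Fbound} and \eqref{eq:str}, the functions $t\mapsto\E(U^n(t))$ are uniformly H\"older continuous. Thus $\E(U^n(t_n))\to\E(U(t))$ whenever $t_n\to t$. In view of \eqref{eq:low}, parts (b) and (a) of Lemma \ref{lem:defect} imply
\[
U^n(t_n)\to U(t)\quad\text{in }X^4\qquad\text{whenever }t_n\to t .
\]
For the constant sequence $U^n=U$, this says that $U\in C([-T,T];X^4)$, which completes the proof of (i). For a general sequence, it gives uniform convergence on $[-T,T]$, which is (iii). \qed

\end{document}
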